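# Optimal Hardness Escalation for Polynomial Threshold Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that composition with the index function turns resolution rank into hardness for Th($k$), the semantic proof system whose lines are polynomial inequalities of degree $k$, with essentially no loss and for every $k$. Our main results are the following:

- Any 3-CNF formula with $m$ variables and resolution rank $r$ lifts to an explicit formula $G$ of size $m^{O(k)}$ whose Th($k$) rank is $\Theta(r\log|G|)$ and whose tree-like Th($k$) size is $|G|^{\Theta(r)}$. This is an optimal form of the main theorem stated by Beame, Huynh and Pitassi, whose proof was later found to have a gap.
- For each fixed $k$ there are polynomial-size formulas in $N$ variables whose *dag-like* Th($k$) refutations of rank at most $N^{2-\epsilon}$ have size $2^{\Omega(N^\epsilon)}$.
- For $k=o(\log s/\log\log s)$ there are explicit formulas of size $s$ that require Th($k$) rank $s^{1-o(1)}$ and tree-like size $\exp(s^{1-o(1)})$. The best previous exponent for $k\ge2$ was $1/2$.

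## 1 Introduction

Many semi-algebraic proof systems, including Cutting Planes and the Lovász-Schrijver systems, reason with polynomial inequalities of low degree. Beame, Pitassi and Segerlind [4] captured them in one system, Th($k$), which allows any sound inference of a degree $k$ inequality from two others. They bounded its rank and tree-like size using $(k+1)$-party number-on-forehead (NOF) communication complexity.

Beame, Huynh and Pitassi [3] proposed a general source of such bounds, which they called *hardness escalation*. Their main theorem states that any 3-CNF with $m$ variables and resolution rank $r$ lifts to a formula of size $n=m^{O(k)}$ that requires Th($k+1$) rank $r^{\Omega(1)}/\log^{O(1)}n$ and tree-like size $\exp(r^{\Omega(1)})$, provided that $k\le(1-\epsilon)\log\log n$. Huynh and Nordström [21] found that Lemma 3.5 of [3] is incorrect (see also [18]). The clause that a protocol outputs may depend on how an assignment is encoded, and not only on the assignment.

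The repairs in [21, 18] replace resolution rank by critical block sensitivity, which has to be bounded anew for each formula. For degree 1, later lifting theorems handle resolution rank itself. For degree 2 and above, the statement has to our knowledge remained unproved.

We prove it with optimal bounds and with no restriction on $k$. Let $\mathrm{Lift}_\ell(F)$ be the formula in which each variable of $F$ is replaced by a table of $\ell=2^b$ bits and a $b$-bit pointer into that table.

**Theorem 1.1.** *For every $\epsilon>0$ there is a constant $c$ such that the following holds. Let $F$ be an unsatisfiable CNF formula with $m\ge2$ variables and resolution rank $r$. Let $k\ge1$, let $\ell=2^b$ with $b\ge ck\log m$, and let $G=\mathrm{Lift}_\ell(F)$. Then*

- *$G$ requires Th($k$) rank $(1-\epsilon)rb$ and tree-like Th($k$) size $\ell^{(1-\epsilon)r}$;*
- *every Th($k$) refutation of $G$ in space $\sigma$ has length at least $(\ell^{1-\epsilon}/\sigma)^r$.*

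Resolution refutes $G$ in rank $r(b+1)$ with a tree of at most $(2\ell)^r$ leaves, so even the leading constants in the first item are nearly tight. For a 3-CNF and the least admissible $b$ we have $|G|=m^{O(k)}$, as in [3].

Our proof does not use multiparty communication. Once the tables are fixed, a proof line is a threshold function of only $N=mb$ pointer bits. It can therefore be described by about $N^{k+1}$ bits, far fewer than a single table contains. We show that queries with such short descriptions do no better than reading the pointers one at a time.

The same observation gives bounds for dag-like proofs, a problem raised in [3]. Let $G_x$ be $G$ with its tables fixed to $x$.

**Theorem 1.2.** *There is a constant $c$ such that the following holds. Let $F$ be an unsatisfiable $t$-CNF formula in $m$ variables with a Sherali-Adams pseudo-expectation of degree $d\ge2t$. Let $b\ge ck\log m$ and $G=\mathrm{Lift}_{2^b}(F)$. Then every Th($k$) refutation of $G$ of size $S$ and rank $R$ satisfies*
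$$R\log S=\Omega(d^2b^2).$$
*The same is true of $G_x$ for all but a $2^{-mb}$ fraction of $x$.*

Taking $t=3$ and $d=\Omega(m)$ gives formulas $G_x$ with $N$ variables and $N^{O(k)}$ clauses for which $R\log S=\Omega(N^2)$. Every unsatisfiable formula in $N$ variables has a refutation of rank at most $N$. We know of no earlier superpolynomial size bound for dag-like Th(2) proofs that allows even that much rank.

As a function of formula size, the bounds of Theorem 1.1 weaken as $k$ grows. For particular formulas of size $s$ and $k\ge2$, the record is due to Göös and Pitassi [18]. They obtain rank $s^{1/2-o(1)}$ and, for formulas with short resolution proofs, $\text{space}\cdot\log(\text{length})\ge s^{1/4-o(1)}$. A second selector raises both exponents to 1, which is optimal.

**Theorem 1.3.** *For $k=o(\log s/\log\log s)$ there are explicit CNF formulas with $s$ clauses that have resolution refutations of size $s^{1+o(1)}$, but for which the following are all at least $s^{1-o(1)}$ in Th($k$): the rank, the logarithm of the tree-like size, and $\sigma\log L$ for any refutation of space $\sigma$ and length $L$. For each fixed $k$ there are also formulas for which all three quantities are $\Omega(s/\log s)$.*

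Our theorems concern Th($k$). They do not extend to the stronger systems $T^{cc}(k)$ and $R^{cc}(k)$ of [3], which are defined by randomized protocols, whereas the bounds of [18] do hold for $T^{cc}(k)$.

**Related Work on Hardness Escalation** Lifting with the index function originates with Raz and McKenzie [31]. For $k=1$ it has given bounds on rank, space and tree-like size [5, 13, 17], and on unrestricted dag-like size [16]. Our simulation uses the partition of Göös, Pitassi and Watson [19] and follows the outline of Lovett et al. [25]. Asymmetric simulation theorems appear in [8]. Further Th($k$) bounds for specific formulas appear in [23].

The closest work is by de Rezende, Engström, Ghannane and Risse [10]. They combine a union bound over all possible lines with a pseudo-measure, a tool from [14], to prove superpolynomial tree-like bounds for random clique formulas. Their bounds hold in any semantic system with few lines, including Th($k$). Counting lines against a random formula is thus their idea. Theorem 1.1 differs in that it applies to every $F$, gives an explicit formula, and is tight.

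Theorem 1.2 also uses a pseudo-measure. It reaches dag-like proofs by showing that the measure is almost nonnegative, through a calculation like that of Kothari, Meka and Raghavendra [24]. The division of a proof into phases is modeled on bounded-depth lower bounds for resolution over parities [1, 15].

Theorem 1.3 is a multiparty counterpart of two-party lifting from Nullstellensatz degree [11]. Its selector is the tree pointer jumping function studied by Viola and Wigderson [34]. The analysis is the Cauchy-Schwarz argument of [2], with each squaring paid for by doubling the number of instances, as in work on set disjointness [33, 30].

**Outline of the Paper** Section 2 collects definitions. Sections 3, 4 and 5 prove Theorems 1.1, 1.2 and 1.3, respectively. Section 6 lists open problems.

## 2 Preliminaries

Logarithms are base 2, and $|F|$ is the number of clauses of $F$. For $U\subseteq[m]$ let $\chi_U(z)=(-1)^{\sum_{i\in U}z_i}$. We write $1_\rho$ for the indicator that an assignment extends the partial assignment $\rho$, and $1_C$ for the indicator that it falsifies the clause $C$.

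### 2.1 Search Problems and Decision Trees

For an unsatisfiable CNF formula $F$, the problem $F_{\rm search}$ is to find a clause falsified by a given assignment. The resolution rank $r$ of $F$ equals the least height of a decision tree for $F_{\rm search}$.

Let $r(\rho)$ be the least height of a decision tree that solves $F_{\rm search}$ on all extensions of $\rho$. Then $r(\rho)=0$ if $\rho$ falsifies a clause. Since a tree may begin by querying any set $J$ of unassigned variables, there is always an assignment $\rho'$ to $J$ with
$$r(\rho\rho')\ge r(\rho)-|J|.\tag{1}$$

### 2.2 Proof Systems and Clause Search

**Definition** A *Th($k$) refutation* is a sequence of real polynomial inequalities $p\ge0$ of degree at most $k$, called *lines*, that ends with $0\ge1$. Each line is either an input clause, written as a linear inequality, or is implied over $\{0,1\}$ by at most two earlier lines. The *size* is the number of lines, and the *rank* is the length of the longest path in the graph of inferences. The refutation is *tree-like* if this graph is a tree.

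A refutation has *length* $L$ and *space* $\sigma$ if it is presented as sets $\mathcal C_0=\emptyset,\mathcal C_1,\dots,\mathcal C_L$ of at most $\sigma$ lines each, with $0\ge1$ in $\mathcal C_L$. Here $\mathcal C_j\subseteq\mathcal C_{j-1}\cup\{A_j\}$, where $A_j$ is an input clause or is implied by at most two lines of $\mathcal C_{j-1}$.

Substituting constants for variables increases none of these measures. A tree-like refutation of size $S$ can be presented in length $S$ and space $1+\log S$, by always deriving the larger subtree first. The next lemma is standard [22, 21].

**Lemma 2.1.** *A Th($k$) refutation of $G$ gives a decision tree for $G_{\rm search}$*

*(i) of height $R$ that queries single lines, if it has rank $R$;*

*(ii) of height $O(\log S)$ that queries single lines, if it is tree-like of size $S$;*

*(iii) of height $\lceil\log L\rceil$ that queries conjunctions of at most $\sigma$ lines, if it has length $L$ and space $\sigma$.*

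*Proof.* For (i), walk back from the last line, always moving to a false premise. For (ii), query a line that roots between about a third and two thirds of the remaining tree. Continue in its subtree if the line is false, and delete that subtree otherwise. For (iii), binary search finds $j$ such that $\mathcal C_{j-1}$ is true and $\mathcal C_j$ is false. Then $A_j$ is a falsified input clause. □

### 2.3 Pseudo-expectations and Designs

**Definition** Let $F$ be a $t$-CNF formula in $m$ variables and let $d\le m$. Let $\mathcal D$ be a linear functional on the functions $\{0,1\}^m\to\mathbb R$ of degree at most $d$, with $\mathcal D(1)=1$.

- $\mathcal D$ is a (Sherali-Adams) *pseudo-expectation* if $\mathcal D(1_\rho)\ge0$ for every $\rho$ on at most $d$ variables, with equality whenever $\rho$ falsifies a clause of $F$.
- $\mathcal D$ is a *bounded design* if $\mathcal D(1_C\,g)=0$ for all clauses $C$ of $F$ and all $g$ of degree at most $d-t$, and $|\mathcal D(\chi_U)|\le3^{|U|}$ for all $|U|\le d$.

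In both cases the *density* of $\mathcal D$ is $w=\sum_{|U|\le d}\mathcal D(\chi_U)\chi_U$. For uniform $z$ and $\deg g\le d$ it satisfies $\mathbb E[w(z)g(z)]=\mathcal D(g)$.

A pseudo-expectation induces a probability distribution on each set of at most $d$ variables. Hence it has $|\mathcal D(\chi_U)|\le1$ and is a bounded design.

**Proposition 2.2** ([20, 32]). *For infinitely many $m$ there are unsatisfiable 3-CNF formulas with $m$ variables and $O(m)$ clauses that have pseudo-expectations of degree $\Omega(m)$.*

## 3 Hardness Escalation Based on the Index Selector

Let $F$ have variables $e_1,\dots,e_m$. The variables of $G=\mathrm{Lift}_\ell(F)$ are the tables $x\in\{0,1\}^{m\times\ell}$ and the pointers $y\in[\ell]^m$. The pointers are written with $N=mb$ bits in total. For $V\subseteq[m]$ and $\beta\in[\ell]^V$, let $x[\beta]$ be the partial assignment that sets $e_i=x_{i,\beta_i}$ for $i\in V$.

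For each clause $C$ of $F$, with variable set $V$, and each $\beta\in[\ell]^V$, the formula $G$ has one clause:
$$y_V\ne\beta\quad\text{or}\quad x[\beta]\text{ satisfies }C.$$
Thus $G_x$ consists of the clauses $y_V\ne\beta$ for which $x[\beta]$ falsifies $C$.

**Proposition 3.1.** *If $F$ is a $t$-CNF formula of resolution rank $r$, then $|G|\le|F|\ell^t$, and $G$ has a tree-like resolution refutation of rank at most $r(b+1)$.*

*Proof.* The size bound is immediate. In a decision tree for $F_{\rm search}$, replace each query of $e_i$ by queries of the $b$ bits of $y_i$ and then of $x_{i,y_i}$. □

**Overview of the Argument**

We run an adversary for $F$ against a decision tree for $(G_x)_{\rm search}$, maintaining a large set of pointer vectors consistent with the answers so far. Whenever some pointers become too predictable, we fix them and ask the adversary for values of the corresponding variables of $F$. The tables must hold exactly those values at the fixed positions. For random tables this can be arranged except with a probability so small that we can take a union bound over all possible histories of queries.

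### 3.1 Counting Lines and Spread Sets

Call a set $\{y:p(y)\ge0\}\subseteq\{0,1\}^N$ with $\deg p\le k$ a *threshold set*. Adding a small positive constant to $p$ makes it nowhere zero without changing the set. In particular, the complement of a threshold set is a threshold set.

**Lemma 3.2.** *There are at most $2^B$ threshold sets, where $B=N\sum_{j\le k}\binom Nj$. For every $\eta>0$, if $c$ is large enough and $b\ge ck\log m$, then $m\le N\le B\le\ell^\eta$.*

*Proof.* Let $D=\sum_{j\le k}\binom Nj$. Threshold sets correspond to the regions into which $2^N$ hyperplanes through the origin cut $\mathbb R^D$. There are at most $2\sum_{i<D}\binom{2^N-1}{i}\le2^{ND}$ regions [9].

Put $\lambda=b/k\ge c$. Then $D\le(eN/k)^k=(em\lambda)^k$, so
$$\frac{\log B}{b}\le\frac{(k+1)\log m}{b}+\frac{\log b}{b}+\frac{\log(e\lambda)}{\lambda}.$$
Each term tends to 0 uniformly as $c\to\infty$. □

**Definition** A nonempty set $Y\subseteq[\ell]^m$ is *$K$-spread outside $I$* if $\Pr_{y\in Y}[y_J=\alpha]\le K^{-|J|}$ for all $J\subseteq[m]\setminus I$ and all $\alpha\in[\ell]^J$.

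**Lemma 3.3** ([19]). *Let $K>1$ and $I\subseteq[m]$. Every nonempty $Y\subseteq[\ell]^m$ has a partition $Y_1,Y_2,\dots$, with sets $J_j\subseteq[m]\setminus I$ and values $\alpha_j\in[\ell]^{J_j}$, such that for every $j$:*

- *$y_{J_j}=\alpha_j$ on $Y_j$, and $Y_j$ is $K$-spread outside $I\cup J_j$;*
- *$|Y_j|\ge K^{-|J_j|}\,|Y_j\cup Y_{j+1}\cup\cdots|$.*

*Proof.* Choose a largest $J\subseteq[m]\setminus I$ for which some $\alpha$ has $\Pr_{y\in Y}[y_J=\alpha]\ge K^{-|J|}$. The empty set qualifies. Let $Y_1=\{y\in Y:y_J=\alpha\}$. A violation of spreadness in $Y_1$ would give a larger $J$. Repeat on $Y\setminus Y_1$. □

**Lemma 3.4.** *Let $Y$ be $K$-spread outside $I$, let $\tau:Y\to\{0,1\}^m$ be any map, and let $q\ge2$. Put $Z_U(x)=\mathbb E_{y\in Y}\,\chi_U(x[y]\oplus\tau(y))$. For all but a $2^{m-q}$ fraction of $x$,*
$$|Z_U(x)|\le(4q/K)^{|U|/2}\quad\text{for every nonempty }U\subseteq[m]\setminus I.$$

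*Proof.* In the variables $(-1)^{x_{i,a}}$, the function $Z_U$ is a multilinear polynomial of degree at most $|U|$. It has one monomial for each $\alpha\in[\ell]^U$, with a coefficient of absolute value at most $\Pr[y_U=\alpha]$. Hence
$$\|Z_U\|_2^2\le\sum_\alpha\Pr[y_U=\alpha]^2\le K^{-|U|}.$$
The hypercontractive inequality [27, Theorem 9.21] states that $\|Z\|_q\le(q-1)^{j/2}\|Z\|_2$ for $Z$ of degree at most $j$. So $\|Z_U\|_q\le(q/K)^{|U|/2}$. By Markov's inequality, $|Z_U|>2\|Z_U\|_q$ has probability at most $2^{-q}$. A union bound over $U$ finishes the proof. □

### 3.2 The Simulation

**Theorem 3.5.** *Let $F$ have resolution rank $r$. Let $\mathcal Q$ be any family of at most $2^B$ subsets of $[\ell]^m$, where $B\ge N$, and let $K=320BN^4$. For all but a $2^{-N}$ fraction of $x$, every decision tree for $(G_x)_{\rm search}$ that queries membership in sets from $\mathcal Q$ has height at least $r\log(\ell/K)-1$.*

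*Proof.* We may assume that $K\le\ell$. Since $r\log\ell\le N$, it suffices to consider trees of height $h\le N$. We first define a process that does not depend on $x$.

A *state* is a tuple $(Y,I,\alpha,\rho)$ such that

- $y_I=\alpha$ on $Y$, and $Y$ is $K$-spread outside $I$;
- $\rho\in\{0,1\}^I$ and $r(\rho)\ge r-|I|$.

The initial state has $Y=[\ell]^m$ and $I=\emptyset$.

Given a state and a query $Q\in\mathcal Q$, let $Y'$ be the larger of $Y\cap Q$ and $Y\setminus Q$. Partition $Y'$ by Lemma 3.3. Let $j^*$ be least such that $Y^*=Y_1\cup\dots\cup Y_{j^*}$ has size at least $|Y'|/(2N)$. For each $j\le j^*$, use (1) to choose $\rho_j\in\{0,1\}^{J_j}$ with $r(\rho\rho_j)\ge r(\rho)-|J_j|$. All choices are made by some fixed rule. The *successors* of the state under $Q$ are the states
$$(Y_j,\ I\cup J_j,\ \alpha\alpha_j,\ \rho\rho_j),\qquad j\le j^*.$$
By Lemma 3.3 and the minimality of $j^*$, each successor satisfies
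$$|Y_j|\ge\tfrac12\left(1-\tfrac1{2N}\right)K^{-|J_j|}\,|Y|.\tag{2}$$

**Claim 3.6.** *For all but a $2^{-N}$ fraction of $x$, every state reachable in fewer than $N$ steps has, under every query, a successor with $x[\alpha_j]=\rho_j$.*

*Proof.* Fix the state and the query. Since $|Y^*|\ge|Y|/(4N)$, the set $Y^*$ is $K/(4N)$-spread outside $I$. For $y\in Y_j$, let $\tau(y)$ be $\rho_j$ padded with zeros.

Apply Lemma 3.4 to $Y^*$ and $\tau$ with $q=5BN$. As $4q\cdot4N/K=1/(4N^2)$, all but a $2^{m-q}$ fraction of $x$ satisfy $|Z_U|\le(2N)^{-|U|}$ for every nonempty $U\subseteq[m]\setminus I$. For such $x$,
$$2^{m-|I|}\Pr_{y\in Y^*}\big[x[y]\text{ and }\tau(y)\text{ agree outside }I\big]=\sum_{U\subseteq[m]\setminus I}Z_U\ge2-\left(1+\tfrac1{2N}\right)^m>0.$$
So some $y\in Y^*$ has this property, and the part $Y_j$ containing it has $x[\alpha_j]=\rho_j$.

A state has at most $2^N$ successors under each query. Hence there are at most $2^{(B+N)N}\le2^{2BN}$ pairs of a state and a query to consider. The total failure probability is at most $2^{2BN+m-5BN}\le2^{-N}$. □

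Fix $x$ as in the claim and a tree of height $h\le N$. Starting at the root and the initial state, answer each query according to $Y'$ and move to a successor given by the claim. Throughout, every $y\in Y$ reaches the current node, and $x[\alpha]=\rho$.

The leaf that we reach is labeled by a clause $y_V\ne\beta$, where $x[\beta]$ falsifies a clause $C$ of $F$. Every $y\in Y$ has $y_V=\beta$, so spreadness forces $V\subseteq I$. Then $\rho$ falsifies $C$, so $r(\rho)=0$ and $|I|\ge r$.

Finally, (2) and $(1-\frac1{2N})^N\ge\frac12$ give
$$2^{-h-1}K^{-|I|}\ell^m\le|Y|\le\ell^{m-|I|}.$$
Therefore $h+1\ge|I|\log(\ell/K)\ge r\log(\ell/K)$. □

*Proof of Theorem 1.1.* Assume $r\ge1$, since otherwise there is nothing to prove. Take $B$ from Lemma 3.2 with $\eta=\epsilon/12$. Let $\mathcal Q$ consist of the intersections of at most $\sigma$ threshold sets, so that $|\mathcal Q|\le2^{\sigma B}$. For large $c$ we have $320\sigma BN^4\le\sigma\ell^{\epsilon/2}/4$. By Theorem 3.5 there is an $x$ for which every tree for $(G_x)_{\rm search}$ with queries in $\mathcal Q$ has height at least
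$$r\log(\ell^{1-\epsilon/2}/\sigma)+1.$$

Substitute this $x$ into a refutation of $G$. Lemma 2.1(i), with $\sigma=1$, gives the rank bound. Lemma 2.1(iii) gives $L\ge(\ell^{1-\epsilon/2}/\sigma)^r$.

A tree-like refutation of size $S\le\ell^r$ can be presented in length $S$ and space $N+1\le\ell^{\epsilon/2}$. The bound on length then gives $S\ge\ell^{(1-\epsilon)r}$. □

## 4 Size Lower Bounds for Dag-like Proofs

In this section we prove Theorem 1.2. Let $\mathcal D$ be the pseudo-expectation and let $w$ be its density, so that $|w|\le(m+1)^d$. For fixed tables $x$, define a signed measure on $[\ell]^m$ by
$$\nu(Y)=\ell^{-m}\sum_{y\in Y}w(x[y]).$$
We show that $\nu$ is tiny on input clauses, large on the whole space, and almost nonnegative on simple sets. The last property limits how fast $\nu$ can grow along a proof.

We choose $c$ so that Lemma 3.2 holds with $\eta=1/100$, and so that $\ell\ge2^c$ exceeds a large absolute constant. Let $\mathcal Y$ be the family of intersections of at most $N+2$ threshold sets, and put $\theta=\ell^{-d/12}$.

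**Lemma 4.1.** *For all but a $2^{-N}$ fraction of $x$:*

*(a) $\nu([\ell]^m)\ge1/4$;*

*(b) $\nu(Y)\le\theta$ if $Y$ is the set of points falsifying a clause of $G_x$;*

*(c) $\nu(Y)\ge-\theta$ for every $Y\in\mathcal Y$.*

*Proof.* Partition each nonempty $Y\in\mathcal Y$ by Lemma 3.3, with $I=\emptyset$ and $K=\sqrt\ell$. By a *piece* we mean a part of one of these partitions, or a set of the form $\{y:y_J=\alpha\}$. Each piece comes with a pair $(J,\alpha)$ and is $K$-spread outside $J$. There are at most $2^{4BN}$ pieces, and they do not depend on $x$.

Apply Lemma 3.4 to every piece, with $\tau=0$ and $q=6BN$. Note that $m\sqrt{4q/K}\le\ell^{-1/5}$. So for all but a $2^{-N}$ fraction of $x$, every piece satisfies
$$\sum_{U\subseteq[m]\setminus J,\ |U|=j}|Z_U|\le\ell^{-j/5}\qquad\text{for all }j\ge1.\tag{3}$$

Fix such an $x$. Let $P$ be a piece with $|J|\le d/2$, and let $\rho=x[\alpha]$. Expanding $w$ gives
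$$\mathbb E_{y\in P}\,w(x[y])=\sum_{U\subseteq[m]\setminus J}a_UZ_U,\qquad a_U=\sum_{V\subseteq J,\ |V|+|U|\le d}\chi_V(\rho)\,\mathcal D(\chi_V\chi_U),$$
where $Z_\emptyset=1$. We always have $|a_U|\le2^{d/2}$.

If $|U|\le d/2$, then every $V\subseteq J$ occurs in the sum, so $a_U=2^{|J|}\mathcal D(1_\rho\chi_U)$. Since $\mathcal D$ induces a distribution on $J\cup U$, we get $|a_U|\le a_\emptyset=2^{|J|}\mathcal D(1_\rho)$. Treating the two ranges of $|U|$ separately, (3) yields
$$\big|\mathbb E_{y\in P}\,w(x[y])-a_\emptyset\big|\le2\ell^{-1/5}a_\emptyset+2^{d/2}\cdot2\ell^{-d/10}\le\frac{a_\emptyset}2+\frac\theta2.\tag{4}$$

For the whole space $a_\emptyset=1$, which gives (a). The set in (b) is a piece with $|J|\le t\le d/2$ and $a_\emptyset=0$, which gives (b).

For (c), let $Y_j$ be the first part of $Y$ with $|J_j|>d/2$, if there is one. By (4), the parts before it contribute at least $-\theta/2$ in total. By Lemma 3.3, the parts from $Y_j$ onward contain at most $K^{|J_j|}\ell^{m-|J_j|}\le\ell^{m-d/4}$ points. They therefore contribute at least $-(m+1)^d\ell^{-d/4}\ge-\theta/2$. □

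*Proof of Theorem 1.2.* A refutation of $G$ restricts to a refutation of $G_x$, so it suffices to treat $G_x$ for $x$ as in Lemma 4.1. Delete all lines that are not used to derive the last one. Put $h=\lfloor db/24\rfloor$, so that $10\le h\le N$. Put $\theta'=2^{h+1}\theta$, so that $\theta'\le2^{1-h}$.

For a line $A$, let $Y_A$ be the set of points that falsify it. The *depth* of $A$ is the length of the longest path of inferences that ends at $A$. Let $u_j$ be the maximum of $\theta'$ and of $\nu(Y_A)$ over all lines $A$ of depth at most $jh$. A line of depth 0 is an input clause or is never false, so $u_0=\theta'$ by (b). We claim that
$$u_{j+1}\le2S\,u_j.\tag{5}$$

Let $A$ have depth at most $(j+1)h$. From each $y\in Y_A$, walk back from $A$, moving at each step to the first premise that $y$ falsifies. Stop after $h$ steps, or earlier at a line without premises. The walk ends at a line $A'$ of depth at most $jh$ with $y\in Y_{A'}$. Grouping points by their walks partitions $Y_A$ into at most $2^h$ cells, each an intersection of at most $h+1$ threshold sets.

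For each endpoint $A'$, let $W_{A'}\subseteq Y_{A'}$ be the union of the cells that end at $A'$. The set $Y_{A'}\setminus W_{A'}$ is the disjoint union of $Y_{A'}\setminus Y_A$ and the intersections of $Y_{A'}$ with the other cells. These are at most $2^h+1$ members of $\mathcal Y$. Hence (c) gives
$$\nu(W_{A'})\le\nu(Y_{A'})+\theta'\le2u_j.$$
Summing over the at most $S$ endpoints proves (5).

Every point falsifies the last line. So (a) and (5) give $1/4\le(2S)^{\lceil R/h\rceil}2^{1-h}$, that is,
$$\lceil R/h\rceil\log(2S)\ge h-3.$$
If $R<h$, this inequality and $S<2^{R+1}$ give $R\ge h-5\ge h/2$. So in all cases $\lceil R/h\rceil\le3R/h$, and $R\log(2S)\ge h(h-3)/3=\Omega(d^2b^2)$. □

Combining Theorem 1.2 with Proposition 2.2 and $b=\lceil ck\log m\rceil$ gives the following.

**Corollary 4.2.** *For every fixed $k$ there are unsatisfiable CNF formulas with $N$ variables and $N^{O(k)}$ clauses such that, for every $\epsilon>0$, all Th($k$) refutations of rank at most $N^{2-\epsilon}$ have size $2^{\Omega(N^\epsilon)}$.*

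## 5 Hardness Escalation Based on the Tree Selector

The *tree selector* is a complete $\ell$-ary tree of depth $k$, where $\ell$ is a power of 2. Each internal node holds a pointer to one of its children, written in binary, and each leaf holds a bit. Its value is the bit reached by following the pointers from the root. The variables at depth $j$ form *level* $j$, for $0\le j\le k$.

The formula $H=\mathrm{Lift}^{\rm tree}_{k,\ell}(F)$ has one tree for each variable of $F$. For each clause $C$ of $F$ and each choice of a root-to-leaf path for every variable of $C$, it has one clause. This clause states that the pointers do not follow all of these paths, or that the bits at their ends satisfy $C$.

If $F$ is a 3-CNF, then $|H|\le|F|\ell^{3k}$ and $H$ has $n\le2m\ell^k$ variables. Let $z\in\{0,1\}^m$ be the vector of values of the trees. Expectations in this section are over a uniform assignment to $H$, under which $z$ is uniform.

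### 5.1 Discrepancy of the Tree Selector

A *cylinder product* is a function $\phi_0\phi_1\cdots\phi_k$, where each $\phi_j$ is complex valued, has $|\phi_j|\le1$, and does not depend on level $j$ of any tree. Let $\|f\|$ be the least value of $\sum_i|c_i|$ over all ways of writing $f=\sum_ic_i\Phi_i$ with cylinder products $\Phi_i$. This norm satisfies $\|fg\|\le\|f\|\,\|g\|$.

**Lemma 5.1.** *For any number of trees, any set $U$ of them, and any cylinder product $\Phi$, we have $|\mathbb E[\chi_U(z)\Phi]|\le(k/\ell)^{|U|/2}$, where $0^0=1$.*

*Proof.* We use induction on $k$. For $k=0$ the function $\Phi$ is constant and the bound holds.

For $k\ge1$, let $a$ be the vector of root pointers and $u$ the remaining variables. Write $\chi(a,u)$ for $\chi_U(z)$. Since $\phi_0$ does not depend on $a$, the Cauchy-Schwarz inequality gives
$$|\mathbb E[\chi\Phi]|^2\le\mathbb E_{a,a'}\Big|\,\mathbb E_u\,\chi(a,u)\chi(a',u)\prod_{j=1}^k\phi_j(a,u)\overline{\phi_j(a',u)}\,\Big|.$$

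Fix $a$ and $a'$, and let $\Delta$ be the number of $i\in U$ with $a_i\ne a'_i$. Then $\chi(a,u)\chi(a',u)$ is the parity of the values of $2\Delta$ distinct subtrees of depth $k-1$. The remaining factor is a cylinder product for the forest of all such subtrees. By induction, the inner expectation has absolute value at most $((k-1)/\ell)^\Delta$. Averaging over $a$ and $a'$ gives
$$\Big(\frac1\ell+\Big(1-\frac1\ell\Big)\frac{k-1}\ell\Big)^{|U|}\le(k/\ell)^{|U|}.\qquad\square$$

**Lemma 5.2.** *The indicator $f$ of a degree $k$ inequality in the variables of $H$ has $\|f\|\le\Lambda$, where $\Lambda=n^{O(k)}$.*

*Proof.* A linear threshold function of $D$ Boolean variables has a representation with integer coefficients of size $2^{O(D\log D)}$ [26]. Applying this to the at most $(n+1)^k$ monomials, we may assume that $f$ is the indicator of $p\ge0$, where $p$ has integer coefficients, $|p|\le W$, and $\log W=n^{O(k)}$.

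Let $M=2W+1$. The Fourier expansion of the indicator of $\{0,\dots,W\}$ in $\mathbb Z_M$ gives
$$f=\sum_{v=-W}^{W}c_v\,e^{2\pi ivp/M}.$$
Here $|c_0|\le1$ and, by summing a geometric series, $|c_v|\le1/(M|\sin(\pi v/M)|)\le1/(2|v|)$ for $v\ne0$. Thus $\sum_v|c_v|\le2+\ln W$.

Every monomial of $p$ misses one of the $k+1$ levels. So $p=p_0+\dots+p_k$ with $p_j$ independent of level $j$, and each $e^{2\pi ivp/M}$ is a cylinder product. □

### 5.2 Lifting Bounded Designs

**Theorem 5.3.** *Let $F$ be an unsatisfiable 3-CNF formula in $m$ variables with a bounded design of degree $d\ge6$, and let $\ell\ge k(6em/d)^4$. Suppose that $H_{\rm search}$ has a decision tree of height $h$ whose queries are conjunctions of at most $\sigma$ inequalities of degree $k$. Then $\sigma h=\Omega(d/(k\log n))$.*

*Proof.* Let $w$ be the density of the design. For a clause $C$ of $F$, write $w\cdot1_C=\sum_Ua_U\chi_U$. If $|U|\le d-3$ then $a_U=\mathcal D(1_C\chi_U)=0$. The absolute values of the Fourier coefficients of $1_C$ sum to 1, so
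$$\sum_U|a_U|\le\sum_{|U|\le d}3^{|U|}\le(3em/d)^d.$$

Let $f$ be the indicator of reaching a leaf whose label is a clause lifted from $C$. Then $f=f\cdot1_C(z)$. By Lemma 5.2, each answer to a query has an indicator of norm at most $1+\Lambda^\sigma\le(2\Lambda)^\sigma$. Hence $\|f\|\le(2\Lambda)^{\sigma h}$.

Only sets with $|U|>d-3\ge d/2$ have $a_U\ne0$, so Lemma 5.1 gives
$$|\mathbb E[w(z)f]|=\Big|\sum_Ua_U\,\mathbb E[\chi_U(z)f]\Big|\le(3em/d)^d(k/\ell)^{d/4}\|f\|\le2^{-d}(2\Lambda)^{\sigma h}.$$
The indicators of the at most $2^h$ leaves sum to 1, and $\mathbb E[w(z)]=1$. Therefore $2^d\le2^h(2\Lambda)^{\sigma h}$. □

We apply this to pebbling formulas. In the pebble game on a directed acyclic graph, a pebble may be placed on a vertex whose predecessors all carry pebbles, and may be removed at any time. Paul, Tarjan and Celoni [29] constructed graphs with $m$ vertices and in-degree at most 2 in which some vertex $v^*$ cannot be pebbled using $d=\Omega(m/\log m)$ pebbles.

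The *pebbling formula* of such a graph has the clause $\neg e_{v^*}$ and, for each vertex $v$ with predecessor set $P(v)$, the clause $e_v\vee\bigvee_{u\in P(v)}\neg e_u$. The following design is known [7, 12]. We check that it is bounded.

**Lemma 5.4.** *The pebbling formula has a bounded design of degree $d$.*

*Proof.* Let $\mathcal R$ be the family of sets reachable from $\emptyset$, through sets of size at most $d$, by adding or removing a vertex whose predecessors are all present. No member of $\mathcal R$ contains $v^*$. Write $e_U=\prod_{v\in U}e_v$. For $|U|\le d$, let $\mathcal D(e_U)$ be 1 if $U\in\mathcal R$ and 0 otherwise. Then $\mathcal D(1)=1$.

Let $|U|\le d-3$. For $C=\neg e_{v^*}$ we have $\mathcal D(1_Ce_U)=\mathcal D(e_{U\cup\{v^*\}})=0$. For the clause $C$ of a vertex $v$,
$$\mathcal D(1_Ce_U)=\mathcal D(e_{U\cup P(v)})-\mathcal D(e_{U\cup P(v)\cup\{v\}})=0,$$
because the two sets are equal or one move apart. Finally, expanding $\chi_U=\prod_{v\in U}(1-2e_v)$ shows that $|\mathcal D(\chi_U)|\le3^{|U|}$. □

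*Proof of Theorem 1.3.* Let $F$ be the pebbling formula, and let $\ell=O(k\log^4m)$ be the least power of 2 allowed by Theorem 5.3. For $k=o(\log m/\log\log m)$ we have $\ell^k=m^{o(1)}$. So $s=|H|$ and $n$ are both $m^{1+o(1)}$. By Lemmas 2.1 and 5.4 and Theorem 5.3, each of the three quantities is $\Omega(d/(k\log n))=s^{1-o(1)}$.

For the resolution refutation, we derive the lift of each unit clause $e_v$ in topological order. To eliminate a literal $\neg e_u$ from a lifted clause, first fix the paths of the other variables. For each of the $\ell^k$ paths of $u$, resolve on the leaf bit with the matching clause in the lift of $e_u$. Then resolve the $\ell^k$ results together along the decision tree that follows the pointers of $u$. The same step applied to $\neg e_{v^*}$ yields the empty clause. The total size is $O(m\ell^{3k})=s^{1+o(1)}$.

For fixed $k$, use the formulas of Proposition 2.2 instead. Then $\ell$ is a constant, $s$ and $n$ are $O(m)$, and Theorem 5.3 gives $\Omega(s/\log s)$. □

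## 6 Discussion

We have determined the Th($k$) rank and tree-like size of every formula lifted with a large enough index selector. Three problems remain open.

The first is to remove the rank restriction from Theorem 1.2. The loss in our proof comes from the small negative error in Lemma 4.1(c), which can be multiplied by $2S$ in each phase. For resolution over parities, a similar quadratic barrier was recently overcome by exact algebraic methods [6, 28]. We do not know an analogue for threshold lines.

The second is escalation from resolution rank to $T^{cc}(k)$ and $R^{cc}(k)$, as envisaged in [3]. Section 3 relies on lines having short descriptions, and Section 5 on their having exact expansions of small norm. Randomized protocols need not have either property.

The third is the size of the selector. Theorem 1.1 applies to every formula but increases its size by a factor of $m^{O(k)}$. Theorem 5.3 can have a much smaller cost, but needs a bounded design. It would be interesting to lift resolution rank with a selector whose size depends only on $k$.

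## References

[1] Y. Alekseev and D. Itsykson. Lifting to bounded-depth and regular resolutions over parities via games. *STOC*, 2025.

[2] L. Babai, N. Nisan, and M. Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. *JCSS*, 1992.

[3] P. Beame, T. Huynh, and T. Pitassi. Hardness amplification in proof complexity. *STOC*, 2010. arXiv:0912.0568.

[4] P. Beame, T. Pitassi, and N. Segerlind. Lower bounds for Lovász-Schrijver systems and beyond follow from multiparty communication complexity. *SIAM J. Comput.*, 2007.

[5] M. L. Bonet, J. L. Esteban, N. Galesi, and J. Johannsen. On the relative complexity of resolution refinements and cutting planes proof systems. *SIAM J. Comput.*, 2000.

[6] K. Braun. An exponential lower bound for the bit pigeonhole principle in resolution over parities. arXiv:2609.23015, 2026.

[7] J. Buresh-Oppenheim, M. Clegg, R. Impagliazzo, and T. Pitassi. Homogenization and the polynomial calculus. *Computational Complexity*, 2002.

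[8] A. Chattopadhyay, M. Koucký, B. Loff, and S. Mukhopadhyay. Simulation beats richness: new data-structure lower bounds. *STOC*, 2018.

[9] T. Cover. Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition. *IEEE Trans. Electronic Computers*, 1965.

[10] S. F. de Rezende, D. Engström, Y. Ghannane, and K. Risse. Superpolynomial length lower bounds for tree-like semantic proof systems with bounded line size. arXiv:2604.28172, 2026.

[11] S. F. de Rezende, O. Meir, J. Nordström, T. Pitassi, R. Robere, and M. Vinyals. Lifting with simple gadgets and applications to circuit and proof complexity. *FOCS*, 2020.

[12] S. F. de Rezende, O. Meir, J. Nordström, and R. Robere. Nullstellensatz size-degree trade-offs from reversible pebbling. arXiv:2001.02481.

[13] S. F. de Rezende, J. Nordström, and M. Vinyals. How limited interaction hinders real communication. *FOCS*, 2016.

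[14] S. F. de Rezende, A. Potechin, and K. Risse. Clique is hard on average for unary Sherali-Adams. *FOCS*, 2023.

[15] K. Efremenko and D. Itsykson. Amortized closure and its applications in lifting for resolution over parities. *CCC*, 2025.

[16] A. Garg, M. Göös, P. Kamath, and D. Sokolov. Monotone circuit lower bounds from resolution. *Theory of Computing*, 2020.

[17] M. Göös, S. Koroth, I. Mertz, and T. Pitassi. Automating cutting planes is NP-hard. *STOC*, 2020.

[18] M. Göös and T. Pitassi. Communication lower bounds via critical block sensitivity. *SIAM J. Comput.*, 2018.

[19] M. Göös, T. Pitassi, and T. Watson. Query-to-communication lifting for BPP. *FOCS*, 2017.

[20] D. Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. *Theoretical Computer Science*, 2001.

[21] T. Huynh and J. Nordström. On the virtue of succinct proofs. *STOC*, 2012.

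[22] R. Impagliazzo, T. Pitassi, and A. Urquhart. Upper and lower bounds for tree-like cutting planes proofs. *LICS*, 1994.

[23] D. Itsykson and A. Riazanov. Proof complexity of natural formulas via communication arguments. *CCC*, 2021.

[24] P. Kothari, R. Meka, and P. Raghavendra. Approximating rectangles by juntas and weakly-exponential lower bounds for LP relaxations of CSPs. *STOC*, 2017.

[25] S. Lovett, R. Meka, I. Mertz, T. Pitassi, and J. Zhang. Lifting with sunflowers. *ITCS*, 2022.

[26] S. Muroga. *Threshold Logic and Its Applications*. Wiley, 1971.

[27] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.

[28] S. Pang. A degree–size relation for resolution over polynomials. arXiv:2610.00837, 2026.

[29] W. Paul, R. Tarjan, and J. Celoni. Space bounds for a game on graphs. *Mathematical Systems Theory*, 1977.

[30] A. Rao and A. Yehudayoff. Simplified lower bounds on the multiparty communication complexity of disjointness. *CCC*, 2015.

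[31] R. Raz and P. McKenzie. Separation of the monotone NC hierarchy. *Combinatorica*, 1999.

[32] G. Schoenebeck. Linear level Lasserre lower bounds for certain $k$-CSPs. *FOCS*, 2008.

[33] A. Sherstov. Communication lower bounds using directional derivatives. *JACM*, 2014.

[34] E. Viola and A. Wigderson. One-way multiparty communication lower bound for pointer jumping with applications. *Combinatorica*, 2009.
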